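\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oH}{\overline{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Griffiths--Vojta second main theorem over commutative algebraic groups with unipotent rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

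\begin{abstract}
Let $G$ be an extension of a complex abelian variety by $\mG_a$. We prove Vojta's conjectured second main theorem, with the canonical class and with truncation at level one, for entire curves in $G$ and in all varieties generically finite over $G$. The dimension, the divisor and the growth of the curve are arbitrary. The inequality contains Yamanoi's theorem on moving targets in a setting where the targets are no longer small.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the value distribution of entire curves in varieties lying over an additive extension of an abelian variety.

Let $X$ be a smooth complex projective variety, let $D$ be a simple normal crossings divisor on $X$, and let $L$ be ample. The Green--Griffiths--Lang--Vojta conjecture predicts that $X\setminus D$ has no Zariski dense entire curve when $K_X+D$ is big. Behind it stands a quantitative conjecture of Griffiths and Vojta (see \cite{Voj11}). It asserts that every Zariski dense $F\colon\mC\to X$ satisfies
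\begin{equation}\label{eq:SMT}
T_F(r,K_X+D)\le N_F^{[1]}(r,D)+\eps T_F(r,L)
\end{equation}
for all $\eps>0$ and most $r$. This is the analytic counterpart of the general $abc$ conjecture.

In arbitrary dimension, the principal known cases come from abelian and semi-abelian varieties \cite{Yam04a,NWY08,Yam15}. The proofs use the fact that the derivative of an entire curve in such a group, viewed in the Lie algebra, grows much more slowly than the curve. This fails as soon as the group contains $\mG_a$, since an entire function typically grows as fast as its derivative. Morrow and Vojta \cite{MV25} began the study of hyperbolicity for groups with unipotent rank 1 and toric rank 0, that is, for extensions
\begin{equation}\label{eq:G}
0\to\mG_a\to G\xrightarrow{\ p\ }A\to0
\end{equation}
with $A$ an abelian variety. They determined the Zariski closures of entire curves when $G=\mG_a\times A$. Our aim is to prove \eqref{eq:SMT} itself for all of these groups, on all birational models and all ramified covers.

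\subsection*{Statement of the main result}

\begin{thmx}\label{thmA}
Let $G$ be an extension of a complex abelian variety by $\mG_a$. Let $X$ be a smooth projective variety with a rational map $\pi\colon X\dashrightarrow G$ which is generically finite onto its image. Let $F\colon\mC\to X$ be a Zariski dense entire curve such that $\pi\circ F$ is a holomorphic map to $G$. Then for every simple normal crossings divisor $D$, every ample $L$ and every $\eps>0$, inequality \eqref{eq:SMT} holds for all $r$ outside a set of logarithmic density zero.
\end{thmx}

The new case is that of a dominant $\pi$. Let $\oG=G\cup D_\infty$ be the completion of $G$ as a $\mP^1$-bundle over $A$.

\begin{corox}\label{corB}
Let $f\colon\mC\to G$ be Zariski dense, and let $D+D_\infty$ be a simple normal crossings divisor on $\oG$. Then for $L$ ample and $\eps>0$, outside a set of logarithmic density zero,
\[
T_f(r,D)-T_f(r,D_\infty)\le N_f^{[1]}(r,D)+\eps T_f(r,L).
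\]
\end{corox}

If $G=\mG_a\times A$ and $f=(y,a)$, the branches of $D$ along $a$ are moving targets for the entire function $y$. Yamanoi's theorem \cite{Yam04b} treats such targets with an error $O_\eps(T_a(r))$, which swamps the main term when $y$ and $a$ have comparable growth. The Weierstrass $\sigma$-function is a basic example of such a $y$. Theorem \ref{thmA} removes this error.

\subsection*{Statement of geometric consequences}

\begin{corox}\label{corC}
Let $X,\pi,F$ and $D=\sum D_i$ be as in Theorem \ref{thmA}. If $F$ meets each $D_i$ only with multiplicities at least $e_i\in[1,\infty]$, then $K_X+\sum(1-1/e_i)D_i$ is not big. In particular, a variety of log-general type with a generically finite morphism to $G$ has no Zariski dense entire curve.
\end{corox}

The last assertion applies, for instance, to every affine $n$-fold of log-general type whose image in some abelian variety has dimension $n-1$.

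These results fall short of the general conjecture. We do not allow the additive coordinate to have poles, we do not treat fibres of dimension two or more over $A$, and Corollary \ref{corC} does not provide a single subvariety containing all entire curves.

\subsection*{Related results}
For surfaces, the Green--Griffiths--Lang conjecture and a sharp second main theorem were recently obtained in \cite{Sur1,Sur2}. The contribution of Theorem \ref{thmA} therefore lies in dimension three and higher. A proof of Vojta's conjecture over number fields has also been released \cite{OAI26}. We use none of these works.

Our main inputs are two theorems of Yamanoi \cite{Yam04a,Yam04b}. Passing to limits of normalized potentials is an idea of Eremenko and Sodin \cite{ES92}. The reductions in Section \ref{sec:mark} follow Vojta \cite{Voj11} and de Jong \cite{dJ96}.

The new ingredient is a division of the source into three parts. In the limit, the energy of $a=p\circ f$ is absolutely continuous. On the singular part of the energy of $f$, the targets are therefore small. Where $f$ is exponentially close to a target, the relevant energy concentrates in discs containing at most one degenerate fibre, and on such discs the error in Yamanoi's theorem can be amplified away. Almost everywhere else, $f$ has no vertical energy because it omits $D_\infty$, and we show directly that its intersections with any reduced divisor are almost all simple.

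\subsection*{Organization}
Section \ref{sec:conv} fixes notation, and Section \ref{sec:prelim} collects facts about groups. Section \ref{sec:mark} reduces Theorem \ref{thmA} to an inequality for marked fibres. Section \ref{sec:limits} introduces the limits and counts distinct intersection points. Section \ref{sec:local} proves the inequality in the limit, and Section \ref{sec:proof} completes the proofs.

\section{\bf Conventions}\label{sec:conv}

\subsection{Nevanlinna theory}
We normalize $dd^c$ so that $dd^c\log|z|=\delta_0$. For a measure $\mu$ on $\mC$, put
\[
N(r,\mu)=\int_1^r\mu(\{|z|<s\})\,\frac{ds}{s}.
\]
Characteristic, counting and truncated counting functions are of this form. On a finite ramified cover of $\mC$, they are divided by the degree. A Weil function of an effective divisor $Y$ is $\lambda_Y=-\log\|s_Y\|\ge0$ for a smooth metric, and $m(r,Y)$ is its mean along the curve over $|z|=r$. We often omit pullbacks along the curve from the notation.

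\subsection{Fields}
We fix a countable algebraically closed field $k\subset\mC$ over which the given varieties, maps and divisors are defined. Auxiliary divisors and rational functions are defined over $k$, so there are countably many of them. The exceptions are the divisors in Lemma \ref{lem:line} and those obtained as limits. Every abelian subvariety of $A$ is defined over $k$. We assume $\dim A\ge1$, since the case $A=0$ is classical.

\section{\bf Preliminaries on algebraic groups}\label{sec:prelim}

\subsection{The completion of $G$}
The normal bundle of $D_\infty$ is trivial \cite[\S3.2]{MV25}, so $K_{\oG}=K_{\oG/A}=-2D_\infty$. A prime divisor on $\oG$ is \emph{horizontal} if it dominates $A$. Otherwise it is \emph{vertical}, and we identify it with a divisor on $A$.

Choose a curvature form $\omega_\infty$ for $D_\infty$ and an invariant form $\omega_A$ on $A$ such that $\omega=\omega_\infty+\omega_A$ is K\"ahler. We metrize each prime divisor $Y$ so that
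\begin{equation}\label{eq:PL}
dd^c\lambda_Y=q_Y\omega_\infty+\eta_Y-[Y],
\end{equation}
where $q_Y$ is the degree of $Y$ over $A$ and $\eta_Y$ is an invariant form on $A$. We extend this notation additively. For $v\in\Lie A$, let $\eta_Y(v)$ be the density of the pullback of $\eta_Y$ by $z\mapsto\exp(zv)$.

The period lattice of $G$ spans a real complement to $\Lie\mG_a$ in $\Lie G$. Projection along this complement gives a real analytic homomorphism $h\colon G\to\mC$, and $(h,p)$ extends to a diffeomorphism $\oG\to\mP^1\times A$. In any local trivialization, $h$ is the fibre coordinate plus a smooth function on $A$. The form $\bar\partial h$ is the pullback of an invariant form on $A$.

\subsection{Entire curves in abelian varieties}

\begin{theorem}[{\cite[Theorem 3.1.1]{Yam04a}}]\label{thm:YA}
Let $a\colon\mC\to A$ be Zariski dense, let $\Delta$ be a reduced divisor and let $\eps>0$. Then $T_a(r,\Delta)\le N_a^{[1]}(r,\Delta)+\eps T_a(r)$ outside a set of finite measure.
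\end{theorem}

In particular, $m(r,\Delta)=o(T_a(r))$ outside such a set.

\begin{lemma}\label{lem:base}
Let $\rho\colon A'\to A$ be a generically finite surjection from a smooth projective variety, \'etale outside $\Delta$, and put $\Delta'=(\rho^*\Delta)_{\rm red}$. A lift of $a$ to a finite cover of $\mC$ satisfies
\[
T(r,K_{A'}+\Delta')\le N_a^{[1]}(r,\Delta)+o(T_a(r))
\]
outside a set of finite measure.
\end{lemma}

\begin{proof}
The divisor $K_{A'}+\Delta'-\rho^*\Delta$ lies over a closed set $Z\subset\Delta$ of codimension at least two in $A$. Choose a reduced divisor $\Delta_1\supset Z$ having no component in common with $\Delta$. Each point of $a^{-1}(Z)$ is a multiple point of $a^*(\Delta+\Delta_1)$. By Theorem \ref{thm:YA}, these points contribute $o(T_a)$ to $N_a(r,\Delta)$. Since also $m(r,\Delta)=o(T_a)$, every divisor over $Z$ has characteristic $o(T_a)$. Now apply Theorem \ref{thm:YA} to $\Delta$.
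\end{proof}

\subsection{One-parameter subgroups}
Let $B\subset A$ be a non-zero abelian subvariety and put $G_B=p^{-1}(B)$. The next proof uses an auxiliary section, as in \cite{Yam04a,NWY08}.

\begin{lemma}\label{lem:line}
Let $H$ be $B$ or $G_B$, with completion $\oH$. Let $\gamma\colon\mC\to H$ be a translate of a Zariski dense, relatively compact one-parameter subgroup, with direction $v$ in $\Lie B$. Let $Z$ be a reduced divisor on $\oH$, and let $Z'\subset Z$ be Zariski closed and nowhere dense. The points at which $\gamma$ meets $Z\setminus Z'$ transversally have counting function $(\eta_Z(v)+o(1))\pi R^2/2$ as $R\to\infty$.
\end{lemma}

\begin{proof}
No translate of $\gamma$ lies in $Z$. By compactness, the multiplicities of $\gamma^*Z$ are bounded, and so are the integrals of $\lambda_Z$ over discs of radius one. The function $\lambda_{D_\infty}$ is bounded along $\gamma$ when $H=G_B$. Jensen's formula therefore gives $N_\gamma(R,Z)=(\eta_Z(v)+o(1))\pi R^2/2$.

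The vector field $\partial$ generating $\gamma$ extends to $\oH$. By Zariski density, it is tangent to no divisor of $H$. We may thus enlarge $Z'$ to contain all singular points of $Z\cap H$ and all points of $Z\cap H$ at which $\partial$ is tangent. It remains to prove $N_\gamma^{[1]}(R,Z')=o(R^2)$.

Let $d=\dim H$ and let $L$ be ample on $\oH$. If a section $s$ of $L^l$ and its first $i-1$ derivatives vanish on $Z'$, then $\partial^is$ is a well-defined section of $L^l|_{Z'}$. Its vanishing imposes $O(l^{d-2})$ conditions. Hence for some $c>0$ and all large $l$ there is $s\ne0$ with $\partial^is|_{Z'}=0$ for all $i\le cl^2$. As $s\circ\gamma\not\equiv0$, we obtain
\[
cl^2N_\gamma^{[1]}(R,Z')\le l\,T_\gamma(R,L)+O(\log R).
\]
Since $T_\gamma(R,L)=O(R^2)$ and $l$ is arbitrary, the claim follows.
\end{proof}

\section{\bf Marked fibres}\label{sec:mark}

\subsection{The curvature form of a marking}

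\begin{definition}
A \emph{marking} is a pair $\bD=(D,\Delta)$ of reduced divisors. Here $D\subset\oG$ has horizontal components, contains $D_\infty$ and has degree $q\ge3$ over $A$, and $D\to A$ is finite \'etale outside $\Delta\subset A$. We write $\bD\le\bD'$ if $D\le D'$ and $\Delta\le\Delta'$.
\end{definition}

A fibre over $A\setminus\Delta$ is a line with $q$ distinct marked points. Let $\varpi_{ij}$ be the logarithmic form on it with residues $1$ and $-1$ at the $i$-th and $j$-th points, and no other poles. Put $\Theta=[\varpi_{ij}]_{i<j}$. The pullback $\kappa_D$ of the Fubini--Study form by $\Theta$ does not depend on the numbering. Let $\beta$ be the sum of the pullbacks of the Fubini--Study form by all cross-ratios of marked points.

On the universal curve over $\overline M_{0,q}$, the $\varpi_{ij}$ generate the relative log canonical bundle and embed every fibre. Thus $\kappa_D$ is induced by a curvature form of that bundle. The forms $\beta$ and $\kappa_D+\beta$ are induced by K\"ahler forms on $\overline M_{0,q}$ and on the universal curve.

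Put $\theta_D=-\frac12\log\sum\|\varpi_{ij}\|^2$, using our smooth metric on $K_{\oG/A}+D$. On a fibre, write the equation of $D$ as $c\prod\ell_l$, where the $\ell_l$ are linear forms of norm one. Then $\|\varpi_{ij}\|$ is comparable to $|c\det(\ell_i,\ell_j)|\prod_{l\ne i,j}|\ell_l|$. The number $|c|$ is bounded. By considering the discriminant, we see that $|c|$ and the chordal distances between marked points are at least $e^{-C\lambda_\Delta-C}$. Consequently
\begin{equation}\label{eq:theta}
-C\le\theta_D\le C\lambda_\Delta+C.
\end{equation}

Let $f$ be a holomorphic map from a plane domain to $G$, with image not contained in $D\cup p^{-1}(\Delta)$. Put $a=p\circ f$ and $\Sigma=a^{-1}(\Delta)$. We regard $\kappa_D$ and $\beta$ as measures without atoms on the domain. Let $n_{\bD}$ be the counting measure of the \emph{set} $f^{-1}(D)\setminus\Sigma$, and put
\[
\sigma_{\bD}=\kappa_D-n_{\bD}.
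\]

\begin{lemma}\label{lem:formulas}
For $\bD\le\bD'$, we have the following inequalities of measures along $f$:
\begin{gather*}
\kappa_D\le(q-2)\omega_\infty+\eta_D-dd^c\theta_D,\\
\sigma_{\bD}+dd^c(\lambda_{D'-D}-\theta_{D'}+\theta_D)\le\sigma_{\bD'}.
\end{gather*}
\end{lemma}

\begin{proof}
The first is an equality off $\Sigma$. Since $\theta_D$ is bounded below, the atoms of $dd^c\theta_D$ are non-positive.

The function in the second inequality equals $\frac12\log(\sum_{D'}|\varpi_{ij}|^2/\sum_D|\varpi_{ij}|^2)\ge0$. Its $dd^c$ is $\kappa_{D'}-\kappa_D$ minus non-negative atoms. There is an atom of mass at least one at each point of $f^{-1}(D'-D)\setminus a^{-1}(\Delta')$.
\end{proof}

\subsection{The covering inequality}
Let $\ell(\partial V)$ denote the length of $\partial V$ for the metric $\kappa_D+\beta$.

\begin{lemma}\label{lem:cover}
For every $\delta>0$ there is $C=C(q,\delta)$ with the following property. Let $f$ be defined near the closure of a disc or square $V$ with $\Sigma\cap\partial V=\emptyset$. Then
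\begin{equation}\label{eq:cover1}
(1-\delta)\kappa_D(V)\le n_{\bD}(V)+C\bigl(\beta(V)+\ell(\partial V)+\#(\Sigma\cap V)+1\bigr).
\end{equation}
If $V$ is a disc containing at most one point of $\Sigma$, then
\begin{equation}\label{eq:cover2}
(1-\delta)\kappa_D(V)\le n_{\bD}(V)+C\bigl(\beta(V)+\ell(\partial V)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use the local form of Yamanoi's theorem \cite[Theorem 4]{Yam04b}, in the following special case. Consider a holomorphic map from a compact connected bordered Riemann surface $S$ to the universal curve over $\overline M_{0,q}$. Assume that its image lies neither in a marked section nor over the boundary. Let $n$ and $s$ count, without multiplicity, the points mapping to marked sections and to singular fibres. Then, for $\delta>0$,
\[
\int_S\kappa_D\le n+\delta\int_S(\kappa_D+\beta)
+C(q,\delta)\Bigl(\int_S\beta+s+\max\{0,-\chi(S)\}+\ell(\partial S)\Bigr).
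\]

Numbering the marked points defines a cover of $V$ of degree $q!$, branched only over $\Sigma$. Apply the theorem to its components. The Riemann--Hurwitz formula gives \eqref{eq:cover1}.

For \eqref{eq:cover2}, we may assume that $V$ is the unit disc and $\Sigma\cap V\subset\{0\}$. Apply \eqref{eq:cover1} to $f(z^l)$. The term $\#(\Sigma\cap V)+1$ is unchanged, and every other term is multiplied by $l$. Divide by $l$ and let $l\to\infty$.
\end{proof}

Cross-ratios omit $0,1,\infty$ off $\Sigma$. By the Schwarz lemma, $\beta$ is at most a constant times the hyperbolic metric of $V\setminus\Sigma$, for any disc $V$. It follows that
\begin{equation}\label{eq:beta}
\beta(\tfrac12V)\le C\bigl(1+\#(\Sigma\cap V)\bigr),
\end{equation}
where $\frac12V$ is the concentric disc of half the radius. Indeed, let $\varrho$ and $\varrho_0$ be the hyperbolic densities of $V\setminus\Sigma$ and $V$. The function $\log(\varrho/\varrho_0)$ is non-negative, vanishes on $\partial V$, and has Laplacian $\varrho^2-\varrho_0^2-2\pi\sum_{z\in\Sigma}\delta_z$. Averaging its Green representation over $\frac12V$ gives \eqref{eq:beta}.

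\subsection{Reduction of Theorem \ref{thmA}}
Sections \ref{sec:limits}--\ref{sec:proof} are devoted to the following statement.

\begin{theorem}\label{thm:marked}
Let $f\colon\mC\to G$ be Zariski dense, let $\bD$ be a marking and let $\eps>0$. Then $N(r,\sigma_{\bD})\le\eps N(r,f^*\omega)$ outside a set of logarithmic density zero.
\end{theorem}

\begin{prop}\label{prop:reduce}
Theorem \ref{thm:marked} implies Theorem \ref{thmA}.
\end{prop}

\begin{proof}
Write $\mathcal E(X,D)=T(r,K_X+D)-N^{[1]}(r,D)$.

\smallskip\noindent\textit{Step 1: monotonicity.}
Let $\varphi\colon(X',D')\to(X,D)$ be a generically finite surjection of simple normal crossings pairs with $\varphi^{-1}(D)\subset D'$. Let $F'$ lift $F$ on a finite cover of $\mC$. Assume that $F'^{-1}(D')$ is the full preimage of a subset of $\mC$, and use that subset to define $N^{[1]}(r,D')$. We claim that
\[
\mathcal E(X,D)\le\mathcal E(X',D')+O(\log r).
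\]
The determinant of the logarithmic differential of $\varphi$ defines an effective divisor $R\sim K_{X'}+D'-\varphi^*(K_X+D)$. Suppose that $F'$ meets $D'$ over $z=0$ and that $F(0)\notin D$. The logarithmic vector $z\,dF'/dz$ does not vanish there, while its image $z\,dF/dz$ is divisible by $z$. Thus $F'^*R$ has order at least one in $z$. The first main theorem for $R$ proves the claim.

\smallskip\noindent\textit{Step 2: reduction to birational models.}
By the Bloch--Ochiai--Kawamata theorem \cite{Kaw80}, we may translate and shrink $A$ so that $X$ dominates $A$. If $X$ is generically finite over $A$, the result follows from Step 1 and Lemma \ref{lem:base}. So assume that $X$ dominates $G$, and put $f=\pi\circ F$.

By flattening and resolution, there is a smooth projective birational model $X_0\to\oG$ whose normalization $X_1$ in $\mC(X)$ maps to $X$. We may arrange that a simple normal crossings divisor $D_0\subset X_0$ contains the branch locus and the image of the preimage of $D$ in $X_1$. By Abhyankar's lemma, $X_1\to X_0$ is log \'etale. A toroidal resolution of $X_1$ therefore has the same $\mathcal E$ as $(X_0,D_0)$. By Step 1, it suffices to bound $\mathcal E(X_0,D_0)$.

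\smallskip\noindent\textit{Step 3: reduction to markings.}
Embed $X_0$ in projective space with linearly independent coordinates $x_i$. Choose a marking $\bD=(D,\Delta)$ so large that $U=\oG\setminus(D\cup p^{-1}\Delta)$ is an open subset of $X_0\setminus D_0$, on which every $x_i/x_j$ with $i\ne j$ omits $0,1,\infty$.

Choose $\rho\colon A'\to A$ as in Lemma \ref{lem:base} such that $\Delta'$ has simple normal crossings, the marked points can be numbered, and the resulting map $A'\to\overline M_{0,q}$ is a morphism. The pullback $\mathcal C$ of the universal curve is toroidal. Its boundary $D_{\mathcal C}$ consists of the marked sections and the preimage of $\Delta'$.

The map $\mathcal C\dashrightarrow X_0$ is a morphism; this is a form of the three point lemma of \cite{dJ96}. Indeed, let $t=x_i/x_j$. In a completed local ring of $\mathcal C$, both $t$ and $1-t$ are units times Laurent monomials. Comparing minimal monomials in $t+(1-t)=1$ shows that $t$ or $1/t$ is regular. Hence some $x_i$ divides all the others locally.

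Apply Step 1 to a toroidal resolution of $\mathcal C$. The class $K_{\mathcal C}+D_{\mathcal C}$ is the sum of the relative log canonical class and the pullback of $K_{A'}+\Delta'$. We obtain
\[
\mathcal E(X_0,D_0)\le N(r,\sigma_{\bD})+T(r,K_{A'}+\Delta')-N_a^{[1]}(r,\Delta)+O(\log r).
\]
Theorem \ref{thm:marked} and Lemma \ref{lem:base} finish the proof, because $r^2\ll T_a(r)\ll N(r,f^*\omega)\ll T_F(r,L)$.
\end{proof}

\section{\bf Limits of curves and simple intersections}\label{sec:limits}

\subsection{Admissible sequences}

\begin{definition}\label{def:adm}
Let $f_n\colon V\to G$ be Zariski dense holomorphic maps on a plane domain, put $a_n=p\circ f_n$, and let $m_n\to\infty$. The sequence is \emph{admissible} if the following hold.
\begin{enumerate}
\item The maps $a_n'/\sqrt{m_n}$ converge locally uniformly to a map $v\colon V\to\Lie A$.
\item For each prime divisor $Y$, the functions $\lambda_Y\circ f_n/m_n$ converge in $L^1_{\rm loc}$ to a function $w_Y$, and $w_Y=0$ when $Y$ is vertical.
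\item The measures $f_n^*\omega$, $f_n^*[Y]$, $\kappa_D$ and $n_{\bD}$, divided by $m_n$, converge vaguely for all $Y$ and $\bD$.
\end{enumerate}
\end{definition}

We mark limit measures with a hat. Since $f_n$ omits $D_\infty$, equation \eqref{eq:PL} gives
\begin{equation}\label{eq:limit}
\widehat\omega_\infty=dd^cw_{D_\infty},\qquad
\widehat{[Y]}=q_Y\,dd^cw_{D_\infty}+\eta_Y(v)\,dx\,dy-dd^cw_Y.
\end{equation}
For horizontal $Y$, put $E_Y=\{w_Y>0\}$, and let $E_0$ be the complement of the union of the $E_Y$.

If $dd^cw$ is a measure, its absolutely continuous part vanishes almost everywhere on $\{w=0\}$ \cite[Theorem 1.1]{APR20}. Combining this with \eqref{eq:limit}, \eqref{eq:theta} and Lemma \ref{lem:formulas}, we find that the absolutely continuous densities satisfy
\begin{equation}\label{eq:E0}
(\widehat\omega_\infty)_{\rm ac}=0,\qquad
\widehat{[Y]}_{\rm ac}=\eta_Y(v),\qquad
(\widehat\kappa_D)_{\rm ac}\le\eta_D(v)
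\qquad\text{a.e.\ on }E_0.
\end{equation}
For vertical $Y$, we have $\widehat{[Y]}=\eta_Y(v)\,dx\,dy$ on all of $V$.

\subsection{Magnification at a point}\label{ss:magnify}
Fix a point $\xi$ with $v(\xi)\ne0$ which is a Lebesgue point of all the $w_Y$ and all the limit measures. In particular, their singular parts have density zero at $\xi$. If $\xi\in E_0$, we also require \eqref{eq:E0} at $\xi$. From now until the end of this section, $v$ stands for $v(\xi)$. Put
\[
F_n(\zeta)=f_n(\xi+\zeta/\sqrt{m_n}),\qquad \mD_n=\{|\zeta|<R_n\},\qquad M_n=R_n^2.
\]
By a diagonal argument, we may let $R_n\to\infty$ with $R_n/\sqrt{m_n}\to0$ so slowly that the following hold.
\begin{itemize}
\item[(M1)] $(p\circ F_n)'\to v$ uniformly on $3\mD_n$.
\item[(M2)] Each of the measures above, formed for $F_n$, divided by $M_n$ and read in the coordinate $\zeta/R_n$, tends to Lebesgue measure times the density of its limit at $\xi$.
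\item[(M3)] For vertical $Y$, the mean of $\lambda_Y\circ F_n$ over $3\mD_n$ is $o(M_n)$.
\item[(M4)] If $\xi\in E_Y$, then $\lambda_Y\circ F_n\ge M_n$ on $\mD_n$ outside a set of area $o(M_n)$.
\end{itemize}
The \emph{density} of a sequence of measures is the limit of their masses on $\mD_n$ divided by $\pi M_n$. We use the same word for discrete sets, with counting measure, and for unions of squares or other plane sets, with area.

\begin{prop}\label{prop:simple}
Let $Y$ be a reduced divisor. Assume that $Y$ is vertical or that $\xi\in E_0$. Then the sets $F_n^{-1}(Y)$ have density $\eta_Y(v)$. If $Y$ is vertical, then along a subsequence the following also hold.
\begin{enumerate}
\item For every $\eps>0$, the points of $F_n^{-1}(Y)$ within $e^{-\eps M_n}$ of another such point have density zero.
\item The points of $F_n^{-1}(Y)$ within distance $10$ of a union of unit grid squares of upper density at most $\delta$ have upper density tending to zero with $\delta$, uniformly in the union.
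\end{enumerate}
\end{prop}

When counted with multiplicity, these points have density $\eta_Y(v)$ by (M2). The rest of this section proves the proposition. We may assume $D_\infty\not\subset Y$.

\subsection{Typical centres}
Let $B$ be the smallest abelian subvariety with $v\in\Lie B$. Choose an isogeny $B\times B'\to A$, pull back $G$ and $Y$, and lift $F_n$. Let $s_n$ be the component of $F_n$ in $B'$. A divisor pulled back from $B'$ has $B$-invariant image in $A$. Hence $s_n$ meets every divisor of $B'$ with density zero.

Suppose that $\xi\in E_0$ and that $G_B$ is split. The pulled-back group is then $B\times G_{B'}$. The image $Z\subset\oG$ of a divisor pulled back from $G_{B'}$ misses a general $B$-orbit, as does $D_\infty$. So $\eta_Z|_B=0$. By \eqref{eq:E0}, the component of $F_n$ in $G_{B'}$ meets every divisor with density zero.

Suppose instead that $\xi\in E_0$ and that $G_B$ is not split. A rational section of $G_{B'}\to B'$ identifies the pulled-back group with $G_B\times B'$ over a dense open subset of $B'$. Write $F_n=(g_n,s_n)$ accordingly. For an algebraic function $\alpha$ on $B'$, put
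\[
u_{n,\alpha}=h(g_n)-\alpha(s_n).
\]
This is defined on a ramified cover of $3\mD_n$ of fixed degree, which carries all branches of $\alpha$.

\begin{lemma}\label{lem:nonsplit}
For every $J>0$, the measures $\mathbf 1_{\{|u_{n,\alpha}|\le J\}}|\nabla u_{n,\alpha}|^2\,dx\,dy$, summed over the branches, have density zero.
\end{lemma}

\begin{proof}
Write $u=u_{n,\alpha}=h(\tilde g_n)$, where $\tilde g_n=g_n-\alpha(s_n)$ is holomorphic with values in $\oG_B$. Let $\phi_n(\zeta)=\phi(\zeta/R_n)$, where $\phi\ge0$ is smooth, equal to one on the unit disc, and supported in the disc of radius two.

The functions $\lambda_{D_\infty}\circ\tilde g_n$ and $\lambda_{D_\infty}\circ F_n$ differ by at most $C\lambda_Z(s_n)+C$ for some divisor $Z\subset B'$. By \eqref{eq:PL}, \eqref{eq:E0}, (M2) and (M3), we get $\int\phi_n\tilde g_n^*\omega_\infty=o(M_n)$. The same argument with a larger cutoff shows that $\tilde g_n$ has energy $O(M_n)$ over $2\mD_n$. By Stokes' theorem and Cauchy--Schwarz, adding an exact form to $\omega_\infty$ changes the integral by $O(R_n)$.

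The pullback by $h$ of a two-form on $\mP^1$ is cohomologous to a multiple of $\omega_\infty$. Therefore
\begin{equation}\label{eq:degree}
\int\phi_n\,\chi(u)\bigl(|u_\zeta|^2-|u_{\bar\zeta}|^2\bigr)\,dx\,dy=o(M_n)
\qquad\text{for all }\chi\in C_c(\mC).
\end{equation}
By (M1), $u_{\bar\zeta}$ tends uniformly to a constant $c$. Along a subsequence, the direct images of $M_n^{-1}\phi_n\,dx\,dy$ under $u$ tend vaguely to a finite measure $\nu$ on $\mC$.

For $\Phi\in C_c^\infty(\mC)$, integration by parts gives
\[
\int\phi_n\bigl(\Phi_u\,u_{\bar\zeta}+\Phi_{\bar u}\,\overline{u_\zeta}\bigr)\,dx\,dy=O(R_n).
\]
By Cauchy--Schwarz and \eqref{eq:degree} with $\chi=|\Phi_{\bar u}|$, it follows that $|c|\,|\int\Phi_u\,d\nu|\le|c|\int|\Phi_{\bar u}|\,d\nu$. Take $\Phi(u)=u\,\phi(u/l)$ and let $l\to\infty$. We obtain $|c|\,\nu(\mC)=0$, and the lemma follows from \eqref{eq:degree}.
\end{proof}

Given centres $\zeta_n\in\mD_n$, we translate all maps so that $\zeta_n$ becomes the origin. Call the centres \emph{typical} if the following hold on every fixed disc.
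\begin{itemize}
\item[(T1)] The map $s_n$ omits any given divisor for large $n$. If $\xi\in E_0$ and $G_B$ is split, so does the component of $F_n$ in $G_{B'}$.
\item[(T2)] For every divisor $Z\subset B'$, we have $\lambda_Z(s_n)=o(M_n)$ uniformly.
\item[(T3)] If $\xi\in E_0$ and $G_B$ is not split, the masses in Lemma \ref{lem:nonsplit} tend to zero for all $\alpha$ and $J$.
\end{itemize}
Given (T1), it suffices to check (T2) at the origin, by Harnack's inequality for non-negative functions with bounded Laplacian. With the disc and the tolerance fixed, each condition fails on a set of centres of density zero. By a diagonal argument, there are sets $\mathcal T_n\subset\mD_n$ of density one such that every choice $\zeta_n\in\mathcal T_n$ is typical.

\begin{lemma}\label{lem:model}
Under the hypotheses of Proposition \ref{prop:simple}, every sequence of typical centres has a subsequence for which there exist:
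\begin{itemize}
\item a group $H$ and a curve $\gamma$ as in Lemma \ref{lem:line};
\item an effective divisor $Y_*$ on $\oH$ with $\eta_{Y_*}(v)=\eta_Y(v)$, and an affine open set $U\subset H$ over $k$ meeting every component of $Y_*\cap H$;
\item a smooth variety $W$ and an \'etale map over $k$ from $U\times W$ to $G$, or to $A$ if $Y$ is vertical.
\end{itemize}
On compact subsets of $\Omega=\gamma^{-1}(U)$, the map $F_n$ (respectively $p\circ F_n$) lifts for large $n$ to $(\gamma_n,b_n)$, with the following properties.
\begin{enumerate}
\item $\gamma_n\to\gamma$.
\item $b_n$ eventually omits every proper $k$-subvariety, and every element of $k(W)$ tends along $b_n$ to a constant in $\mP^1$.
\item The fibres of the pullback of $Y$ over $b_n(\zeta)$ tend to $Y_*|_U$, locally uniformly in $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M1), we may assume that $s_n$ tends to a constant $s_*$ and that the component in $B$ tends to a line with direction $v$. This line is Zariski dense in $B$. By the theorems of Montel and Picard, functions omitting $0,1,\infty$ on discs exhausting $\mC$ have a subsequence with a constant limit. We use this for countably many functions, and shrink $W$ as needed.

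\smallskip\noindent\textit{Case 1: $Y$ is vertical, or $G_B$ is split.}
Take $H=B$, and take $W=B'$ or $W=G_{B'}$ respectively. Then (2) follows from (T1). The fibres of $Y$ define a rational map from $W$ to a projective Hilbert scheme of divisors on $\oH$. By (2), they converge to a single divisor $Y_*$ in the same numerical class.

\smallskip
In the remaining cases, $\xi\in E_0$ and $G_B$ is not split. Write $h(g_n)=\psi_n+\overline{\iota_n}$, where $\psi_n,\iota_n$ are holomorphic and $\iota_n(0)=0$. By (M1), $\iota_n$ converges to a linear function. Each branch of $\psi_n-\alpha(s_n)$ forms a normal family. Otherwise, Zalcman's lemma would produce a non-constant entire function as a rescaled limit, contradicting (T3). By (T3) again, we may assume that each branch of each $u_{n,\alpha}$ tends either to a finite constant or to $\infty$.

\smallskip\noindent\textit{Case 2: some branch has a finite limit.}
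Take $H=G_B$, let $W$ be an \'etale cover of an open subset of $B'$ on which $\alpha$ is regular, and put $\gamma_n=g_n-\alpha(s_n)$. The limit $\gamma$ lies over a line and $h\circ\gamma$ is constant. So $\gamma$ is a translate of a relatively compact one-parameter subgroup. It is Zariski dense, because a proper connected algebraic subgroup surjecting onto $B$ would split $G_B$. Properties (2) and (3) follow as in Case 1.

\smallskip\noindent\textit{Case 3: all branches tend to $\infty$.}
Take $H=B$ and $W=\mathbb A^1\times B'$. Trivialize $G_B$ over an affine open set $U\subset B$, and put $b_n=(y_n,s_n)$, where $y_n$ is the fibre coordinate. On compact subsets of $\Omega$, we have $y_n=\psi_n+O(1)$.

Let $\Phi\in k(B')[y]$ be non-zero. Factoring $\Phi$ shows that $\Phi(\psi_n,s_n)$ eventually has no zero or pole on any fixed disc, and that
\begin{equation}\label{eq:shift}
\Phi(\psi_n+O(1),s_n)/\Phi(\psi_n,s_n)\longrightarrow1.
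\end{equation}
This gives (2).

In a chart near a point of $U\times\{s_*\}$, the divisor $Y$ has an equation $\sum_j\Phi_j(y,s)P_j(x)$, up to a unit in $(x,s)$. We may take the functions $P_j$ on $U$ to be linearly independent. After division by the largest $\Phi_j(\psi_n,s_n)$, the equation has a non-zero limit.

Now $Y\cap G$ is the zero set of a section of a line bundle $L$ pulled back from $B\times B'$, with class $\eta_Y$. A change of chart multiplies the equation by a transition function of $L$ and replaces $y$ by $y+O(1)$. By \eqref{eq:shift}, the latter does not affect the limit. So the limit equations, suitably scaled, glue to a section of $L|_{B\times\{s_*\}}$. Its divisor $Y_*$ has $\eta_{Y_*}(v)=\eta_Y(v)$. Finally, choose $U$ to meet all its components.
\end{proof}

\subsection{Proof of Proposition \ref{prop:simple}}

\begin{proof}
\textit{Step 1: multiple components split.}
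Take the data of Lemma \ref{lem:model}. Write $Y_*|_U=\sum e_iZ_i$ and $d=\dim H$. Choose a morphism $x\colon U\to\mathbb A^{d-1}$ over $k$ which is generically \'etale on every $Z_i$.

The pullback of $Y$ to $U\times W$ is reduced. After shrinking $W$, it is therefore finite \'etale over the complement of the zero set of a non-zero polynomial $Q\in k[W][x]$ in $\mathbb A^{d-1}\times W$. By Lemma \ref{lem:model}(2), the polynomial $Q(x,b_n)$ divided by its largest coefficient tends to a non-zero polynomial $Q_*(x)$, along a subsequence.

Let $\zeta_0$ be a point where $\gamma$ crosses $\bigcup Z_i$ transversally at a smooth point. Suppose that this point lies on $Z_i$, that $x|_{Z_i}$ is \'etale there, and that $Q_*\ne0$ there. Choose local coordinates $(x,\tau)$ with $Z_i=\{\tau=0\}$. For $\zeta$ in a fixed small disc about $\zeta_0$ and large $n$, the fibre of $Y$ over $(x(\gamma_n(\zeta)),b_n(\zeta))$ has exactly $e_i$ points near $\gamma(\zeta_0)$. They are distinct, because $Q\ne0$. Their coordinates are thus holomorphic functions $\tau_{n,1},\dots,\tau_{n,e_i}$ of $\zeta$ which tend to zero and never coincide.

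By Rouch\'e's theorem, each equation $\tau(\gamma_n(\zeta))=\tau_{n,j}(\zeta)$ has exactly one solution in the disc. These solutions are distinct and tend to $\zeta_0$. They are all the points of $F_n^{-1}(Y)$ in the disc.

Suppose that $Y$ is vertical. Choose a regular function on $U$ separating the points in the general fibre of $Y\to\mathbb A^{d-1}\times W$. We could have chosen $Q$ so that its characteristic polynomial has invertible discriminant where $Q\ne0$. By (T2), the coefficients of this polynomial and the inverse of its discriminant are at most $e^{o(M_n)}$ on our disc. Hence $|\tau_{n,j}-\tau_{n,l}|\ge e^{-o(M_n)}$ for $j\ne l$. As the functions $\tau\circ\gamma_n-\tau_{n,j}$ have bounded derivatives near $\zeta_0$, their zeros are at mutual distances at least $e^{-o(M_n)}$.

\smallskip\noindent\textit{Step 2: averaging.}
Return to the coordinate $\zeta$ on $\mD_n$. Put $\eta=\eta_Y(v)$ and $S_n=F_n^{-1}(Y)$. If $Y$ is vertical, fix $\eps>0$ and delete from $S_n$ the points described in (1). For each integer $R\ge1$, put
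\[
X_{n,R}(\zeta)=\frac{2}{\pi R^2}\sum_{z\in S_n}\log^+\frac{R}{|z-\zeta|}.
\]
The kernel here has integral one. By Step 1 and Lemma \ref{lem:line}, every typical sequence of centres has a subsequence with
\[
\liminf_{R\to\infty}\liminf_{n\to\infty}X_{n,R}(\zeta_n)\ge\sum_ie_i\eta_{Z_i}(v)=\eta.
\]

Choose $\zeta$ uniformly in $\mathcal T_n$, and consider the vector $(\min\{X_{n,R}(\zeta),\eta\})_R$ in $[0,\eta]^{\mathbb N}$. Pass to a subsequence along which its law converges. Each point of the support of the limit law is a limit of values at typical centres, so its coordinates tend to $\eta$. By dominated convergence, the mean of $(\eta-X_{n,R})^+$ over $\mD_n$ tends to zero as $n\to\infty$ and then $R\to\infty$. Thus $S_n$ has lower density at least $\eta$. This equals the density with multiplicities, which proves the first assertion and (1).

Define $X^*_{n,R}\ge X_{n,R}$ using all points of $F_n^*Y$, with multiplicity. Its mean tends to $\eta$. So the mean of $|X^*_{n,R}-\eta|$ has upper limit at most some $\eps_R$ with $\eps_R\to0$. Integrate $X^*_{n,R}$ over the $(R+10)$-neighbourhood of the union in (2). The upper density in question is at most $CR^2\delta+\eps_R$, which proves (2).
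\end{proof}

\section{\bf The inequality in the limit}\label{sec:local}

\subsection{Statement}

\begin{prop}\label{prop:local}
For an admissible sequence and a marking $\bD$, the measure $\widehat\sigma_{\bD}$ has the following properties.
\begin{enumerate}
\item Its singular part is non-positive.
\item Its density is non-positive almost everywhere on $E_0$.
\item Its density is non-positive almost everywhere on $E_Y$, for each component $Y$ of $D$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
By Cauchy--Schwarz, the lengths $\ell$ of concentric circles are $O(\sqrt{m_n})$ on average over any fixed interval of radii. Apply \eqref{eq:cover1} and \eqref{eq:beta} to small discs, divide by $m_n$ and pass to the limit. Since $\widehat{[\Delta]}=\eta_\Delta(v)\,dx\,dy$, differentiation of measures gives
\[
(1-\delta)\widehat\kappa_D\le\widehat n_{\bD}+C_\delta|v|^2\,dx\,dy.
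\]
Letting $\delta\to0$ proves (1). It also proves the whole proposition if $v\equiv0$. Otherwise $v\ne0$ almost everywhere, and we may work at a point $\xi$ as in \S\ref{ss:magnify}.

If $\xi\in E_0$, apply Proposition \ref{prop:simple} to $D+p^*\Delta$ and to $\Delta$. It shows that $n_{\bD}$ has density $\eta_D(v)$. By \eqref{eq:E0}, the density of $\kappa_D$ is no larger. This proves (2).
\end{proof}

\subsection{Exponential proximity to a marked point}

\begin{proof}[Proof of Proposition \ref{prop:local}\textup{(3)}]
Let $\xi\in E_Y$ and use the maps $F_n$ of \S\ref{ss:magnify}. Choose a horizontal prime divisor $Y'\ne Y$ of degree one over $A$. The set $Y\cap Y'$ lies in a vertical divisor $Z$, so $\min\{\lambda_Y,\lambda_{Y'}\}\le C\lambda_Z+C$. By (M3) and (M4), we have $\lambda_{Y'}=o(M_n)$ outside a set of density zero.

Fix $\delta>0$, then a large $J$, and then $\eps>0$ small in terms of $J$. Put $\Pi=\Sigma\cup F_n^{-1}(Y')$.

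\smallskip\noindent\textit{Step 1: good and bad squares.}
Consider the squares $Q\subset\mD_n$ of a unit grid. Let $Q^*$ be the concentric disc of radius $10$. Call $Q$ \emph{good} if:
\begin{itemize}
\item[(a)] the measures $\omega,[Y],[Y'],[\Delta]$ have mass at most $J$ on $Q^*$;
\item[(b)] no point of $\Pi$ lies within $1/J$ of $\partial Q$;
\item[(c)] each point of $\Sigma\cap Q^*$ is at distance at least $e^{-\eps M_n}$ from the rest of $\Sigma$;
\item[(d)] on half the area of $Q$, we have $\lambda_Y\ge M_n$ and $\lambda_{Y'}+\lambda_\Delta\le\eps M_n$.
\end{itemize}
Condition (a) fails for $O(M_n/J)$ squares. Conditions (c) and (d) fail for $o(M_n)$ squares, by Proposition \ref{prop:simple}(1), (M3) and (M4). By averaging over translates, choose the grid so that its lines avoid $\Sigma$, condition (b) fails for $O(M_n/J)$ squares, and $\sum_Q\ell(\partial Q)^2=O(M_n)$. The implied constants do not depend on $J$.

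By Cauchy--Schwarz, the boundaries of the bad squares have total length $O(M_n/\sqrt J)$. Apply \eqref{eq:cover1} to each bad square, and use \eqref{eq:beta} and Proposition \ref{prop:simple}(2). We get
\begin{equation}\label{eq:bad}
\limsup_{n\to\infty}\frac1{M_n}\sum_{Q\text{ bad}}\bigl((1-\delta)\kappa_D(Q)-n_{\bD}(Q)\bigr)\le C_\delta\,c(J),
\qquad c(J)\to0.
\end{equation}

\smallskip\noindent\textit{Step 2: proximity on a good square.}
Let $\mathcal G$ denote the positive Green potential on $Q^*$. For $Z=Y,Y',\Delta$, the Riesz representation reads
\[
\lambda_Z=\mathfrak h_Z+\mathcal G[Z]-\mathcal G(q_Z\omega_\infty+\eta_Z),
\]
with $\mathfrak h_Z$ harmonic and non-negative. By (a), the absolute values of these Green potentials have mean $O(J)$ on $Q$. Evaluate at a point in (d) where they are all $O(J)$, and apply Harnack's inequality. For large $n$, on the concentric disc of radius $2$,
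\[
\mathfrak h_Y\ge cM_n,\qquad \mathfrak h_{Y'}+\mathfrak h_\Delta\le C\eps M_n,
\]
with absolute constants $c,C>0$. The terms involving $\omega_\infty$ cancel in $\lambda_Y-q_Y\lambda_{Y'}$, and $\mathcal G\eta_Z=O(1)$ by (M1). Hence
\[
\lambda_Y\ge\mathfrak h_Y-q_Y\mathfrak h_{Y'}-q_Y\mathcal G[Y']-O(1).
\]
Put $r_n=e^{-3\eps M_n}$. At points of that disc whose distance from $\Pi$ is at least $r_n$, we conclude that
\[
\lambda_Y\ge(c-CJ\eps)M_n,\qquad \lambda_\Delta\le CJ\eps M_n.
\]

Recall the estimates preceding \eqref{eq:theta}. The marked points are at mutual distances at least $e^{-CJ\eps M_n}$, while $F_n$ is within $e^{-c'M_n}$ of one of them, with $c'>0$ independent of small $\eps$. Along a marked section, $\Theta$ is constant, since it is given by the residues of the $\varpi_{ij}$. So for $\eps$ small, $\Theta\circ F_n$ is within $e^{-c'M_n/2}$ of one of finitely many fixed points. Cauchy's estimate gives
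\begin{equation}\label{eq:flat}
|(\Theta\circ F_n)'|\le e^{-c'M_n/4}
\end{equation}
at all points of $Q$ at distance at least $2r_n$ from $\Pi$.

\smallskip\noindent\textit{Step 3: the small discs.}
Start with the discs of radius $2r_n$ about the points of $\Pi\cap Q$. Repeatedly replace two discs which meet by a disc containing both, with radius at most the sum of their radii. This produces at most $2J$ disjoint discs $V$, of radius at most $4Jr_n$. By (b), they lie in $Q$. By (c), each contains at most one point of $\Sigma$.

Let $d(\zeta)$ be the smaller of $\operatorname{dist}(\zeta,\Sigma)$ and $e^{-2\eps M_n}$. By (c) and the Schwarz lemma, the length element of $\beta$ on $Q$ is at most
\[
C\Bigl(e^{2\eps M_n}+\frac{1}{d(\zeta)\log(e^{-\eps M_n}/d(\zeta))}\Bigr)|d\zeta|.
\]
On $\partial V$ we have $d\ge2r_n$. It follows that $\beta(V)$ and the $\beta$-length of $\partial V$ tend to zero, uniformly over good squares. By \eqref{eq:flat}, so do the $\kappa_D$-length of $\partial V$ and the $\kappa_D$-area of $Q$ outside the discs. Inequality \eqref{eq:cover2} now gives
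\[
(1-\delta)\kappa_D(Q)\le n_{\bD}(Q)+o(1)
\]
uniformly for good $Q$.

Sum over the good squares and add \eqref{eq:bad}. By (M2), the squares meeting $\partial\mD_n$ are negligible. Letting $J\to\infty$ and then $\delta\to0$ proves (3).
\end{proof}

\subsection{Enlarging the marking}
For $\bD\le\bD'$, put
\[
E(D')=\bigcup_YE_Y\setminus\bigcup_{Y\subset D'}E_Y .
\]
These sets decrease to the empty set as $D'$ exhausts the horizontal divisors.

\begin{lemma}\label{lem:enlarge}
For every admissible sequence,
\[
\widehat\sigma_{\bD}+dd^cw_{D'-D}\le\mathbf 1_{E(D')}\,(\widehat\kappa_D)_{\rm ac}\,dx\,dy.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:formulas} and \eqref{eq:theta}, the left side is at most $\widehat\sigma_{\bD'}$. By Proposition \ref{prop:local}, its singular part is non-positive, and so is its density on $E_Y$ for $Y\subset D'$. Off these sets, $w_{D'-D}=0$, so its density is that of $\widehat\sigma_{\bD}$ almost everywhere. The latter is non-positive on $E_0$ and at most $(\widehat\kappa_D)_{\rm ac}$ on $E(D')$.
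\end{proof}

\section{\bf The second main theorem}\label{sec:proof}

\subsection{Regular radii}
Let $f\colon\mC\to G$ be Zariski dense. Put $T(t)=N(e^t,f^*\omega)$ for $t\ge0$, and $T(t)=0$ for $t<0$. Define $t_j$ by $T(t_j)=e^j$ for $j\ge0$, and put $l_j=t_{j+1}-t_j$. Since $T(t)\gg e^{2t}$, we have $t_j=O(j)$.

Fix $C_0>2$. Call $j$ \emph{bad} if $l_{j-i}>C_02^il_j$ for some $1\le i\le j$. Summing these inequalities gives
\[
\sum_{j\le j_0,\ j\text{ bad}}l_j\le\frac1{C_0}\sum_{j<j_0}l_j .
\]
Call $t$ \emph{regular} if $t\in[t_j,t_{j+1}-l_j/C_0]$ for some $j$ which is not bad. The remaining $t$ have upper density at most $2/C_0$.

For regular $t$, put $l(t)=l_j/(4C_0)$, so that $l(t)=O(\log T(t))$. Since $t-t_{j-i}\le l_j(1+C_02^{i+1})$, we have, as $t\to\infty$ through regular values,
\begin{equation}\label{eq:regular}
T(t+4l(t))\le eT(t),\qquad
\lim_{J\to\infty}\limsup_{t\to\infty}\frac{T(t-Jl(t))}{T(t)}=0.
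\end{equation}

For vertical $Y$ and $\delta>0$, the set of $u\ge0$ with $m(e^u,Y)>\delta T(u)$ has finite measure, by Theorem \ref{thm:YA}. By the Hardy--Littlewood inequality and a diagonal argument, the maximal functions of all these sets tend to zero outside a single set of finite measure. Remove that set from the regular values. Then, for every vertical $Y$ and every $J$,
\begin{equation}\label{eq:vertical}
\int_{-J}^2m(e^{t+sl(t)},Y)\,ds=o(T(t)).
\end{equation}
Here and below, the unit disc contributes only $O(\log T(t))$.

\subsection{Proof of Theorem \ref{thm:marked}}

\begin{proof}
As $C_0$ is arbitrary, it suffices to show that every sequence of regular values $t^{(n)}\to\infty$ has a subsequence with
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}N(e^{t^{(n)}},\sigma_{\bD})/T_n\le0,\qquad T_n=T(t^{(n)}).
\end{equation}

\smallskip\noindent\textit{Step 1: a random admissible limit.}
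Put $l^{(n)}=l(t^{(n)})$. For $\vartheta\in[0,2\pi]$, define on $V=\{\operatorname{Re}z<2\}$ the map
\[
f_{n,\vartheta}(z)=f\bigl(\exp(t^{(n)}+i\vartheta+l^{(n)}z)\bigr).
\]
Take a compact exhaustion of $V$. On its members, list the masses of all the measures in Definition \ref{def:adm}(3) and the $L^1$-norms of all the $\lambda_Y$, as $Q_1(n,\vartheta),Q_2(n,\vartheta),\dots$. The first main theorem, Lemma \ref{lem:formulas} and \eqref{eq:regular} give $\int Q_i\,d\vartheta\le c_iT_n$ for constants $c_i$. Put
\[
m_n(\vartheta)=T_n+\sum_i2^{-i}c_i^{-1}Q_i(n,\vartheta).
\]
Then $2\pi T_n\le\int m_n\,d\vartheta\le8T_n$, and each $Q_i/m_n$ is bounded.

Normalize the derivative of $p\circ f_{n,\vartheta}$, the Weil functions and the measures by $m_n(\vartheta)$, as in Definition \ref{def:adm}. The resulting data lie in a fixed compact metrizable space. Indeed, the derivatives are holomorphic and locally bounded in $L^2$, the measures have locally bounded mass, and the Weil functions are locally bounded in $L^1$ with Laplacians of locally bounded mass.

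Choose $\vartheta$ with probability proportional to $m_n(\vartheta)\,d\vartheta$. Pass to a subsequence along which the laws of the data converge, and write $\mathbb E$ for expectation under the limit law. By \eqref{eq:vertical}, every point of its support has $w_Y=0$ for all vertical $Y$. Each such point is therefore the limit of an admissible sequence, and Lemma \ref{lem:enlarge} applies to it.

\smallskip\noindent\textit{Step 2: unfolding.}
Choose a continuous $\psi\ge0$ on $\mathbb R$ with compact support and integral one. Choose continuous cutoffs $0\le\chi_J\le1$, equal to one on $[-J,\infty)$ and to zero on $(-\infty,-J-1]$. Put
\[
\phi(x+iy)=\max\{-x,0\}\,\psi(y),\qquad \phi_J(x+iy)=\chi_J(x)\,\phi(x+iy).
\]
Let $\mu$ be a measure on $\mC$, with pullbacks $\mu_{n,\vartheta}$ to $V$. Fubini's theorem gives
\[
\int_0^{2\pi}\!\!\int_V\phi_J\,d\mu_{n,\vartheta}\,d\vartheta
=\int_{\mC^*}\chi_J\Bigl(\frac{\log|z|-t^{(n)}}{l^{(n)}}\Bigr)\log^+\frac{e^{t^{(n)}}}{|z|}\,d\mu(z).
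\]
If $N(e^t,|\mu|)=O(T(t)+t)$, the right side differs from $N(e^{t^{(n)}},\mu)$ by at most
\begin{equation}\label{eq:tail}
C_\mu\,T(t^{(n)}-Jl^{(n)}/2)+O_J(\log T_n).
\end{equation}
Taking $\mu=\kappa_D$ and letting $J\to\infty$ shows that $\mathbb E\int\phi\,d\widehat\kappa_D<\infty$.

\smallskip\noindent\textit{Step 3: conclusion.}
Let $\eps>0$. By dominated convergence, there is a marking $\bD'\ge\bD$ with
\[
\mathbb E\int_{E(D')}\phi\,(\widehat\kappa_D)_{\rm ac}\,dx\,dy<\eps .
\]
This choice does not depend on $J$. Apply Step 2 to $\mu=\sigma_{\bD}+dd^c(\lambda_{D'-D}\circ f)$. The integral of $\phi_J$ against the normalized measure is a bounded continuous function of the data. So Lemma \ref{lem:enlarge} gives, for every $J$,
\[
\limsup_{n\to\infty}\frac1{T_n}\int_0^{2\pi}\!\!\int_V\phi_J\,d\mu_{n,\vartheta}\,d\vartheta\le8\eps .
\]
Let $J\to\infty$. By \eqref{eq:tail} and \eqref{eq:regular}, we get $\limsup N(e^{t^{(n)}},\mu)/T_n\le8\eps$. Since $\lambda_{D'-D}\ge0$, Jensen's formula gives $N(r,\sigma_{\bD})\le N(r,\mu)+O(1)$. This proves \eqref{eq:goal}.
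\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmA}]
Combine Theorem \ref{thm:marked} and Proposition \ref{prop:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Apply Theorem \ref{thmA} to $(\oG,D+D_\infty)$. We have $K_{\oG}+D+D_\infty=D-D_\infty$, and $f$ omits $D_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The first main theorem gives $N_F^{[1]}(r,D)\le\sum e_i^{-1}T_F(r,D_i)+O(1)$. By Theorem \ref{thmA}, for every $\eps>0$ there are arbitrarily large $r$ with
\[
T_F\Bigl(r,K_X+\sum(1-1/e_i)D_i\Bigr)\le\eps T_F(r,L)+O(1).
\]
Along a Zariski dense curve, the characteristic of a big divisor is at least $cT_F(r,L)-O(1)$ for some $c>0$. So this divisor is not big. For the last assertion, take a log resolution of a compactification, let $D$ be the boundary, and put all $e_i=\infty$.
\end{proof}

\begin{thebibliography}{Yam04b}

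\bibitem[APR20]{APR20} L.~Ambrosio, A.~C.~Ponce and R.~Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. \textbf{36} (2020), 2033--2072.

\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[ES92]{ES92} A.~Eremenko and M.~Sodin, \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. \textbf{3} (1992), 109--136.

\bibitem[Kaw80]{Kaw80} Y.~Kawamata, \emph{On Bloch's conjecture}, Invent. Math. \textbf{57} (1980), 97--100.

\bibitem[MV25]{MV25} J.~S.~Morrow and P.~Vojta, \emph{The Green--Griffiths--Lang--Vojta conjecture for commutative algebraic groups with unipotent rank 1}, arXiv:2502.10379.

\bibitem[NWY08]{NWY08} J.~Noguchi, J.~Winkelmann and K.~Yamanoi, \emph{The second main theorem for holomorphic curves into semi-abelian varieties II}, Forum Math. \textbf{20} (2008), 469--503.

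\bibitem[OAI26]{OAI26} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem[Sur26a]{Sur1} \emph{Entire curves on surfaces of general type}, arXiv:2612.24584.

\bibitem[Sur26b]{Sur2} \emph{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

\bibitem[Voj11]{Voj11} P.~Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 2011, 111--224.

\bibitem[Yam04a]{Yam04a} K.~Yamanoi, \emph{Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties}, Forum Math. \textbf{16} (2004), 749--788.

\bibitem[Yam04b]{Yam04b} K.~Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\bibitem[Yam15]{Yam15} K.~Yamanoi, \emph{Holomorphic curves in algebraic varieties of maximal Albanese dimension}, Internat. J. Math. \textbf{26} (2015), 1541006.

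\end{thebibliography}

\end{document}
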